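\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\mz{{\mathbb Z}}
\def\ch{{\mathcal H}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{An elementary proof of unique factorisation\\ in CGL extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Launois, Lenagan and Rigal proved that every CGL extension is a noetherian
unique factorisation ring, and that every torsionfree CGL extension is a
noetherian unique factorisation domain. We give a short proof of both
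statements from the basic properties of skew polynomial rings and
localisation. The prime elements are supplied by the rational root test.
Neither Cauchon's deleting derivations homomorphism nor the Goodearl--Letzter
theorems on finiteness and complete primeness are needed, and the skew
derivations do not have to be locally nilpotent.
\end{abstract}

\section*{Introduction}

Unique factorisation was brought into noncommutative noetherian ring theory by
Chatters, \cite{ch}, and by Chatters and Jordan, \cite{cj}. A prime noetherian
ring is a {\em unique factorisation ring} (UFR) when each nonzero prime ideal
contains a nonzero prime ideal generated by a normal element. It is a {\em
unique factorisation domain} (UFD) when, moreover, the ring and its factors by
height one primes are domains. A major source of examples is the theorem of
Launois, Lenagan and Rigal, \cite[Theorems 3.6 and 3.7]{llr}, that the iterated
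skew polynomial rings known as CGL extensions are UFRs, and are UFDs when their
parameters generate a torsionfree group. Generic quantum matrices and the
algebras $U_q(\mathfrak{n}^+)$ are covered by this theorem.

The proof in \cite{llr} rests on a good deal of theory. Prime elements are
carried from $A$ to $A[x;\sigma,\delta]$ by inverting $x$ and applying
Cauchon's deleting derivations homomorphism, \cite{c}, a $q$-exponential series
which requires $\delta$ to be locally nilpotent. The argument also calls on the
theorems of Goodearl and Letzter that the torus invariant primes are finite in
number and completely prime, on their stratification theory, and on their
theorem that all primes are completely prime in the torsionfree case; see
\cite[Chapters II.3, II.5 and II.6]{bg}. We know of no other proof. Goodearl
and Yakimov, \cite{gy}, later showed that each new homogeneous prime element is
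linear in the new variable, and built a quantum torus from these elements, but
their work takes unique factorisation from \cite{llr} as its starting point.

Our aim is to show that the theorem becomes elementary if the quantum torus and
the prime elements are constructed together, in a single induction. The step
from $A$ to $A[x;\sigma,\delta]$ runs as follows. On a quantum torus containing
$A$, the skew derivation $\delta$ is inner, induced by an element $c$. The
denominators of $c$ form a two-sided invariant ideal of $A$, so $c$ has a least
denominator $a$ which is a product of prime elements already found. By the
rational root test, $a(x-c)$ generates the kernel of the substitution
$x\mapsto c$, and hence is a prime element. It replaces the prime factors of
$a$, while the other prime elements survive. One commutation identity then shows
that no further homogeneous prime elements are needed.

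Several of the ingredients are known. Jordan, \cite[Sections 4 and 8]{j2},
determined the skew derivations of a quantum torus, and used them to embed
iterated skew polynomial rings in quantum tori without assuming local
nilpotence; the first half of Lemma~\ref{inner} is a case of his results.
Criteria for an element of degree one to be normal, and to generate a completely
prime ideal, are in \cite{j1} and \cite[Section 3]{j2}. For commutative
coefficient rings, the kernel of $x\mapsto c$ is studied by Ait Mohamed,
\cite[Theorem A]{am}. Our passage from invariant ideals to arbitrary ones follows
the plan of \cite{llr}, with valuations in place of the noncommutative Nagata
lemma, and retains one short lemma from stratification theory. What we add is
the induction that joins these ideas, and in particular the two steps which
close it: the second half of Lemma~\ref{inner}, and Proposition~\ref{step}.

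Section~\ref{sec-ufr} gives a criterion for unique factorisation,
Section~\ref{sec-step} shows that the criterion passes to skew polynomial
extensions, and Section~\ref{sec-cgl} draws the conclusion. All of the
ingredients just mentioned are proved in the form in which we use them. We
assume only the following textbook facts; for the first two, see \cite{gw}. A
skew polynomial or skew Laurent extension of a noetherian domain, formed with an
automorphism, is a noetherian domain, and so has a division ring of fractions.
If $E$ is an Ore set of nonzero elements in a noetherian domain $A$, then
extension and contraction are inverse bijections between the primes of $A$
disjoint from $E$ and the primes of $AE^{-1}$. A commutative Laurent polynomial
ring over a field is factorial.

All algebras are over a field $k$, and all automorphisms and skew derivations
are $k$-linear.

\section{A criterion for unique factorisation}\label{sec-ufr}

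In this section, $A$ is a $k$-algebra that is a noetherian domain, and
$K=\Frac A$. We begin with the terminology.

\begin{definition}{\rm
An element $p\in A$ is {\em normal} if $pA=Ap$. A nonzero normal element $p$ is
{\em prime} if $pA$ is completely prime; that is, if $A/pA$ is a (nonzero)
domain. A {\em prime system} is a finite set $\Pi$ of prime elements which
generate distinct ideals.}
\end{definition}

Given a prime system $\Pi$, we write $E$ for the set of all products of elements
of $\Pi$, including the empty product. These products are normal, so we may form
$S:=AE^{-1}=E^{-1}A\subseteq K$. Divisibility by the elements of $\Pi$ behaves
as it does in the commutative case.

\begin{lemma}\label{val}
For each $p\in\Pi$ there is a valuation $v_p:K\to\mz\cup\{\infty\}$ such that
$v_p(b)=\max\{m\mid b\in p^mA\}$ for $0\neq b\in A$. We have $v_p(p)=1$ and
$v_p(p')=0$ for $p'\in\Pi\setminus\{p\}$, and
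\begin{equation}\label{integral}
A=\{s\in S\mid v_p(s)\geq 0\mbox{ for all }p\in\Pi\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $0\neq b=p^mb_m$, with $b_m\in A$, for every $m$. Then
$b_m=pb_{m+1}$, so the left ideals $Ab_m$ increase strictly, which is
impossible. Thus the maximum exists. If $b,b'\in A\setminus pA$, then
$(p^mb)(p^lb')=p^{m+l}(p^{-l}bp^l)b'$, and $(p^{-l}bp^l)b'\in A\setminus pA$
since conjugation by $p$ preserves $A$ and $pA$. Hence $v_p$ takes products to
sums. Clearly $v_p(b+b')\geq\min\{v_p(b),v_p(b')\}$ for all $b,b'\in A$, so
$v_p$ is a valuation on $A$, and it extends to fractions in the usual way.

If $p'=pb$ with $p'\in\Pi\setminus\{p\}$ and $b\in A$, then $p\notin p'A$, as
the two ideals are distinct. So $b\in Ap'$, which gives the contradiction
$1\in pA$. Finally, let $s$ belong to the right hand side of (\ref{integral}),
and write $s=e^{-1}b$ with $b\in A$ and with $e\in E$ as short a product as
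possible. If $e$ had a first factor $p$, then $v_p(b)\geq v_p(e)\geq1$ and we
could cancel $p$. Thus $e=1$.
\end{proof}

The next lemma and its proof are standard; compare \cite[Chapter II.3]{bg}.

\begin{lemma}\label{central}
Let $B$ be a ring graded by an abelian group, whose only graded ideals are $0$
and $B$. Then every ideal $J$ of $B$ is generated by central elements.
\end{lemma}

\begin{proof}
Let $0\neq f\in J$. We use induction on the size of its support, $\supp f$.
Among the nonzero elements of $J$ supported in a translate of $\supp f$, choose
$w$ with the fewest components, and let $w_\gamma\neq0$ be one of them. Then
$1=\sum s_iw_\gamma t_i$ for some homogeneous $s_i,t_i$ with
$\deg s_i+\deg t_i=-\gamma$. The element $z=\sum s_iwt_i\in J$ has $z_0=1$ and
is supported in a translate of $\supp w$. For homogeneous $b$, the element
$bz-zb\in J$ is supported in a translate of $(\supp z)\setminus\{0\}$, and so is
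zero by the choice of $w$. Thus $z$ is central. Choose $\beta$ with
$\beta+\supp z\subseteq\supp f$. Then $f-f_\beta z\in J$ has smaller support
than $f$, and induction applies.
\end{proof}

A {\em quantum torus} with {\em parameters} $\lambda_{ji}\in k^*$ is an algebra
$T$ with basis $y^u=y_1^{u_1}\cdots y_n^{u_n}$, for $u\in\mz^n$, where the $y_i$
are units and $y_jy_i=\lambda_{ji}y_iy_j$ for $i<j$. A {\em monomial} is a
nonzero scalar multiple of some $y^u$. Any two monomials commute up to a scalar.

Here is the property that we will carry through the induction. When a group
$\ch$ acts on a ring, an {\em $\ch$-ideal} is an ideal stable under $\ch$.

\begin{hypothesis}\label{hyp}
A group $\ch$ acts by automorphisms on $A$, and hence on $K$. There are a
quantum torus $T$, with $A\subseteq T\subseteq K$, and a prime system $\Pi$ of
$A$ such that:\\
(i) each monomial of $T$ is an $\ch$-eigenvector, and is a quotient of two
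monomials lying in $A$;\\
(ii) the elements of $\Pi$ are monomials;\\
(iii) each nonzero $\ch$-ideal of $A$ meets $E$.
\end{hypothesis}

Under this hypothesis we have $A\subseteq S\subseteq T$. The algebra $T$ is
graded by {\em weights}, that is, by the characters $\ch\to k^*$ belonging to
its eigenvectors. A subspace of $T$ is graded exactly when it is $\ch$-stable;
in particular, $A$ and $S$ are graded.

\begin{proposition}\label{criterion}
Assume Hypothesis~\ref{hyp}. Then $A$ is a noetherian UFR. If the parameters of
$T$ generate a torsionfree subgroup of $k^*$, then $A$ is a noetherian UFD.
\end{proposition}

\begin{proof}
By (iii), the only graded ideals of $S$ are $0$ and $S$. The centre $Z$ of $T$
is spanned by the central $y^u$. Their exponents form a subgroup $L$ of $\mz^n$,
so $Z$ is a Laurent polynomial ring over $k$. For $u\in L$, the set
$\{s\in S\mid sy^u\in S\}$ is a nonzero graded ideal of $S$, and so $y^u\in S$.
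Since central elements of $S$ are central in $K$, it follows that $Z$ is also
the centre of $S$. By Lemma~\ref{central},
\begin{equation}\label{control}
J=(J\cap Z)S\quad\mbox{for every ideal $J$ of $S$.}
\end{equation}

Let $P$ be a nonzero prime ideal of $A$. If $P$ meets $E$, then it contains one
of the completely prime ideals $pA$, with $p\in\Pi$. Suppose that it does not.
Then $PS\cap Z$ is a nonzero prime ideal of $Z$, and so contains a prime element
$z$ of $Z$. If $t\in T$ and $zt$ is central, then $t$ is central; hence
$zS\cap Z=zT\cap Z=zZ$. It now follows from (\ref{control}) that $zS$ is a prime
ideal of $S$, and that $zT\cap S=zS$. Therefore
\[
Q:=zS\cap A=zT\cap A
\]
is a nonzero prime ideal of $A$ contained in $PS\cap A=P$. Set
$f=z\prod_{p\in\Pi}p^{-v_p(z)}$, with the factors in any order. Then $zS=fS=Sf$,
and $v_p(f)=0$ for all $p\in\Pi$. By (\ref{integral}), the conditions $fs\in A$,
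$s\in A$ and $sf\in A$ are equivalent for $s\in S$. Thus $Q=fA=Af$, and $A$ is a
noetherian UFR.

Now suppose that the group $\Lambda$ generated by the parameters is torsionfree.
The scalars by which $y^u$ commutes past $y_1,\dots,y_n$ define a homomorphism
$\mz^n\to\Lambda^n$ with kernel $L$. So $\mz^n/L$ is free, and
$\mz^n=L\oplus L'$ for some $L'$. Hence $T\cong Z\otimes_kT_0$, where $T_0$ is
the quantum torus spanned by the $y^u$ with $u\in L'$. Then
$T/zT\cong(Z/zZ)\otimes_kT_0$ is an iterated skew Laurent extension of a domain,
so its subring $A/Q$ is a domain. A height one prime of $A$ must equal one of
the ideals $pA$ or $Q$ found above, and so is completely prime.
\end{proof}

\section{Prime elements in skew polynomial extensions}\label{sec-step}

We now show that Hypothesis~\ref{hyp} survives the addition of a variable. The
following assumptions are in force throughout this section.

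\begin{hypothesis}\label{hyp-step}
The noetherian domain $A$ satisfies Hypothesis~\ref{hyp}, and the action of
$\ch$ extends to an action by automorphisms on $R=A[x;\sigma,\delta]$ for which
$x$ is an eigenvector. There is an element $h\in\ch$ which acts as $\sigma$ on
$A$ and satisfies $h(x)=\lambda x$, where $\lambda\in k^*$ is not a root of
unity.
\end{hypothesis}

The symbols $K,T,\Pi,E,S$ and $v_p$ continue to refer to $A$. We calculate in
$\Frac R$, where the rule $xb=\sigma(b)x+\delta(b)$ holds for all $b\in K$, with
$\sigma=h|_K$ and $\delta(b^{-1})=-\sigma(b)^{-1}\delta(b)b^{-1}$.

\begin{lemma}\label{inner}
There is an element $c\in S$, either zero or of the same weight as $x$, such
that $\delta(b)=cb-\sigma(b)c$ for all $b\in A$.
\end{lemma}

\begin{proof}
We first find $c$ in $T$. By Hypothesis~\ref{hyp}(i) and the formula for
$\delta(b^{-1})$, we have $\delta(T)\subseteq T$. Write
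$\delta|_T=\sum_{u\in\mz^n}\delta_u$, where $\delta_u(b)\in ky^ub$ for each
monomial $b$. Since $\sigma$ rescales monomials, each $\delta_u$ is a
$\sigma$-derivation. Only finitely many are nonzero, as they are determined by
their values on $y_1,\dots,y_n$.

Suppose that $\delta_u\neq0$, and set $t=y^u$. The map
$\delta:b\mapsto xb-\sigma(b)x$ shifts weights by the weight of $x$, so $t$ has
the weight of $x$; in particular, $\sigma(t)=\lambda t$. Write
$\delta_u(t)=\alpha t^2$ with $\alpha\in k$. If $b$ is a monomial, then
$tb=\varepsilon bt$ for some $\varepsilon\in k^*$, and the same relation holds
with $\sigma(b)$ or $\delta_u(b)$ in place of $b$. Applying $\delta_u$ to
$tb=\varepsilon bt$ gives
\[
\lambda t\delta_u(b)+\alpha t^2b
=\varepsilon\alpha\sigma(b)t^2+\varepsilon\delta_u(b)t
=\alpha t\sigma(b)t+t\delta_u(b).
\]
Cancelling $t$, we obtain $(1-\lambda)\delta_u(b)=\alpha(tb-\sigma(b)t)$. So we
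may take $c$ to be the sum of the elements $(1-\lambda)^{-1}\alpha t$ coming
from the nonzero $\delta_u$.

It remains to see that $c\in S$. The set $D=\{b\in A\mid bc\in A\}$ is a nonzero
$\ch$-stable left ideal of $A$. It is also a right ideal, because
\[
b\sigma(b')c=(bc)b'-b\delta(b')\in A\qquad(b\in D,\ b'\in A).
\]
Thus $D$ meets $E$, by Hypothesis~\ref{hyp}(iii).
\end{proof}

Fix such a $c$, choose $a\in E$ with $v_p(a)=\max\{0,-v_p(c)\}$ for all
$p\in\Pi$, and set
\[
y=x-c,\qquad g=ay,\qquad \Pi'=\{g\}\cup\{p\in\Pi\mid v_p(a)=0\}.
\]
By (\ref{integral}), $ac\in A$, and so $g\in R$. The element $y$ has the same
weight as $x$. It satisfies $yby^{-1}=\sigma(b)$ for $b\in A$, and hence for
$b\in K$. Thus $R\subseteq K[x;\sigma,\delta]=K[y;\sigma]$.

\begin{lemma}\label{root}
The set $\Pi'$ is a prime system of $R$.
\end{lemma}

\begin{proof}
Setting $y=0$ defines a ring homomorphism $K[y;\sigma]\to K$, which sends $x$ to
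$c$. Its kernel on $R$ is a completely prime ideal $P$, with $g\in P$ and
$P\cap A=0$. Let $f=\sum_{i=0}^mb_ix^i\in P$, where $b_i\in A$ and $b_m\neq0$.
Then $m\geq1$ and
\[
b_mc=-\left(b_{m-1}+b_{m-2}c^{-1}+\dots+b_0c^{1-m}\right)
\quad\mbox{if $c\neq0$.}
\]
Whenever $v_p(c)<0$, this gives $v_p(b_m)\geq-v_p(c)$. Hence
$v_p(b_m)\geq v_p(a)$ for all $p\in\Pi$, and $b_m\in aA=Aa$ by (\ref{integral}).
As $\sigma(a)\in k^*a$, we can write $b_m=a\sigma(b)=b'\sigma^{m-1}(a)$ with
$b,b'\in A$. Both $f-gbx^{m-1}$ and $f-b'x^{m-1}g$ lie in $P$ and have degree
less than $m$. By induction on degree, $P=gR=Rg$; so $g$ is prime.

Next, let $p\in\Pi$ with $v_p(a)=0$. Then $v_p(c)\geq0$, so
$\delta(p)=cp-\sigma(p)c$ has positive valuation, and lies in $pA$. Thus $pA$ is
stable under $\sigma^{\pm1}$ and $\delta$. It follows that $pR=Rp$, and that
$R/pR$ is a skew polynomial ring over the domain $A/pA$. So $p$ is prime in $R$.
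The ideals obtained are distinct, since $pR\cap A=pA$ and $gR\cap A=0$.
\end{proof}

We turn to the $\ch$-ideals of $R$. The first step is a familiar minimal degree
argument; compare \cite[Lemma II.5.10]{bg} and \cite[Lemma 2.2]{llr}.

\begin{lemma}\label{minimal}
Each nonzero $\ch$-ideal $I$ of $R$ contains $ey^m$ for some $e\in E$ and
$m\geq0$.
\end{lemma}

\begin{proof}
Let $m$ be the least degree of a nonzero element of $I$. The coefficients of
$x^m$ in the elements of $I$ of degree at most $m$ form a nonzero $\ch$-ideal of
$A$. So some $f\in I$ of degree $m$ has leading coefficient $e\in E$. Write
$\sigma(e)=\mu e$ with $\mu\in k^*$. The elements $h(f)-\mu\lambda^mf$ and
$fb-e\sigma^m(b)e^{-1}f$, for $b\in A$, belong to $I$ and have degree less than
$m$, so they vanish. If we write $e^{-1}f=\sum_{i=0}^ms_iy^i$, with $s_i\in K$
and $s_m=1$, this says that
\[
\sigma(s_i)=\lambda^{m-i}s_i\qquad\mbox{and}\qquad
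s_i\sigma^i(b)=\sigma^m(b)s_i.
\]
The second equation passes from $b\in A$ to $b\in K$. If $s_i\neq0$, then taking
$b=s_i$ gives $\lambda^{(m-i)^2}=1$, and so $i=m$. Thus $f=ey^m$.
\end{proof}

\begin{proposition}\label{step}
The algebra $R$ satisfies Hypothesis~\ref{hyp}, with the quantum torus
$T[y^{\pm1};\sigma]$ and the prime system $\Pi'$.
\end{proposition}

\begin{proof}
This quantum torus contains $A$ and $x=y+c$, and lies in $\Frac R$. Conditions
(i) and (ii) hold because $y=a^{-1}g$ is an eigenvector and $a,g$ are monomials
lying in $R$.

For (iii), let $I$ be a nonzero $\ch$-ideal of $R$, and take $ey^m\in I$ as in
Lemma~\ref{minimal}. Choose $N\geq m$ such that $N\geq v_p(e)$ for all
$p\in\Pi$, and let $w$ be the $N$th power of the product of the elements of
$\Pi'$. We show that $w\in I$.

Each $p\in\Pi$ either divides $a$ or belongs to $\Pi'$. Hence $w=e'y^N$, where
$e'\in k^*E$ and $v_p(e')\geq N$ for all $p\in\Pi$. Thus $e'\in Ae$, and
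$wy^{m-N}=e'y^m\in I$. In other words, $y^{m-N}$ belongs to $w^{-1}I$, which is
an $R$-subbimodule of $\Frac R$ because $w$ is normal in $R$. Now, $x=y+c$ and
$yc=\lambda cy$, so that
\[
xy^{-l}-\lambda^ly^{-l}x=(1-\lambda^l)\,y^{1-l}.
\]
For $l\geq1$ the scalar $1-\lambda^l$ is nonzero, so a subbimodule which
contains $y^{-l}$ also contains $y^{1-l}$. After $N-m$ steps we reach
$1\in w^{-1}I$, as required.
\end{proof}

\section{CGL extensions}\label{sec-cgl}

Consider an iterated skew polynomial extension
\[
A=k[x_1][x_2;\sigma_2,\delta_2]\cdots[x_n;\sigma_n,\delta_n].
\]
Let $A_j$ be the subalgebra generated by $x_1,\dots,x_j$. We put $A_0=k$,
$\sigma_1={\rm id}$ and $\delta_1=0$, so that
$A_j=A_{j-1}[x_j;\sigma_j,\delta_j]$ for $1\leq j\leq n$.

\begin{hypothesis}\label{hyp-cgl}
A group $\ch$ acts on $A$ by automorphisms, with $x_1,\dots,x_n$ as
eigenvectors. For $1\leq j\leq n$ there is an element $h_j\in\ch$ which acts as
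$\sigma_j$ on $A_{j-1}$, and whose eigenvalue on $x_j$ is not a root of unity.
\end{hypothesis}

Define $\lambda_{ji}\in k^*$ by $\sigma_j(x_i)=\lambda_{ji}x_i$ for $i<j$. A
{\em CGL extension}, in the sense of \cite[Definition 3.1]{llr}, is an algebra
which satisfies Hypothesis~\ref{hyp-cgl} and three further conditions: $\ch$ is
a torus acting rationally, each $\delta_j$ is locally nilpotent, and
$\sigma_j\delta_j=q_j\delta_j\sigma_j$ for some nonroots of unity $q_j$. It is
{\em torsionfree} if the $\lambda_{ji}$ generate a torsionfree subgroup of
$k^*$. We will not use the three further conditions.

\begin{theorem}\label{main}
Let $A$ be a CGL extension or, more generally, an iterated skew polynomial
extension satisfying Hypothesis~\ref{hyp-cgl}. Then $A$ is a noetherian UFR. If
the $\lambda_{ji}$ generate a torsionfree subgroup of $k^*$, then $A$ is a
noetherian UFD.
\end{theorem}

\begin{proof}
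The algebra $A_0=k$ satisfies Hypothesis~\ref{hyp}, with $T=k$ and
$\Pi=\emptyset$. Each $A_j$ is an $\ch$-stable noetherian domain, so $n$
applications of Proposition~\ref{step} show that $A$ satisfies
Hypothesis~\ref{hyp}. The generator $y_i$ of the quantum torus added at the
$i$th step has the weight of $x_i$. Hence
$y_jy_i=h_j(y_i)y_j=\lambda_{ji}y_iy_j$ for $i<j$, and both assertions follow
from Proposition~\ref{criterion}.
\end{proof}

The equivariant form of the theorem, \cite[Proposition 3.2]{llr}, has been
proved along the way. Indeed, by Hypothesis~\ref{hyp}(iii), a nonzero
$\ch$-prime ideal of $A$ contains a product of the $\ch$-ideals $pA$, with
$p\in\Pi$. It therefore contains one of the prime $\ch$-eigenvectors $p$; that
is, $A$ is an $\ch$-UFD.

We finish by following the construction in a familiar case.

\begin{example}{\rm
Take the algebra ${\mathcal O}_q(M_2)$ of $2\times2$ quantum matrices, with $q$
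not a root of unity, and adjoin the generators in the order
$x_{11},x_{12},x_{21},x_{22}$. The first three steps have $\delta=0$, and lead
to $\Pi=\{x_{11},x_{12},x_{21}\}$. At the last step, $\sigma$ fixes $x_{11}$ and
multiplies $x_{12}$ and $x_{21}$ by $q^{-1}$, while
$\delta(x_{11})=(q^{-1}-q)x_{12}x_{21}$ and
$\delta(x_{12})=\delta(x_{21})=0$. We find that
\[
c=qx_{11}^{-1}x_{12}x_{21},\qquad a=x_{11},\qquad
g=x_{11}x_{22}-qx_{12}x_{21}.
\]
Thus the quantum determinant takes the place of $x_{11}$, and
$\Pi'=\{x_{12},x_{21},{\rm det}_q\}$.}
\end{example}

\end{document}
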